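\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tinf}{t_{\inf}}
\newcommand{\tsup}{t_{\sup}}

\title{Positive braids, rotation numbers, and dynamically convex Reeb flows}
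\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic orbits of a monotone twist map form positive braids, and Garside theory decides algorithmically whether a braid is conjugate to a positive one. Neither fact says which coordinate free property of the dynamics is responsible for positivity. In this paper we identify that property: a braid is conjugate to a positive braid if and only if it is realized by a disk diffeomorphism having no periodic point of negative rotation number. More precisely, every diffeomorphism realizing a braid has periodic points whose rotation numbers are exactly half the stable Garside infimum and half the stable Garside supremum. We deduce that any link of periodic orbits of a dynamically convex Reeb flow on the 3-sphere, braided about a Hopf orbit, is conjugate to a positive braid after one full twist is added, and that no smaller amount of twisting suffices. In particular, the knot type of each periodic orbit has maximal Thurston--Bennequin number $2g-1$, where $g$ is its genus.
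\end{abstract}

\tableofcontents

\section{Introduction}

A finite invariant set of a disk diffeomorphism sweeps out a braid. For compositions of monotone twist maps this braid is positive, a fact which underlies the Morse theory of Ghrist, van den Berg, and Vandervorst \cite{gvv}. The twist condition refers to a choice of coordinates, whereas being conjugate to a positive braid does not. On the algebraic side, the failure of positivity is measured by the infimum of Garside theory \cite{garside}, whose stable version was studied by Lee and Lee \cite{ll}. The problem we address is to characterize positivity up to conjugacy in terms of the periodic orbits which a braid forces.

We give a complete answer for smooth diffeomorphisms. The stable Garside infimum turns out to be twice the rotation number of the linearized dynamics along a forced periodic orbit, and a negatively rotating orbit is the only obstruction to positivity. No invariant measure and no nondegeneracy hypothesis are needed.

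Because the criterion involves only periodic orbits, it applies to dynamically convex Reeb flows, where nothing is assumed about the other trajectories. Hryniewicz and Salom\~ao \cite{hs} recently proved that the periodic orbits of such flows are fibered knots which attain the Bennequin bound. We show that their braids are within one full twist of being positive. This rules out knots which pass both of those tests.

\subsection{Overview of braids and rotation numbers}\label{ss:overview}

Let $\D\subset\C$ be the closed unit disk. An \emph{identity isotopy} is a smooth path $(f_s)_{s\in[0,1]}$ of diffeomorphisms of $\D$ with $f_0=\operatorname{id}$. It need not fix the boundary pointwise. We write $f=f_1$ and extend the path to $s\geq0$ by $f_{s+1}=f_s\circ f$. All angles are measured in full turns.

To treat pairs of points and tangent vectors together, consider the compact space
\[
\PP=\{(x,y,u)\in\D\times\D\times S^1 \mid y-x\in\R_{\geq0}\,u\}.
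\]
For $(x,y,u)\in\PP$ set
\[
v_s=\int_0^1Df_s\big(x+r(y-x)\big)u\,dr.
\]
This vector equals $(f_s(y)-f_s(x))/|y-x|$ if $x\neq y$ and $Df_s(x)u$ if $x=y$, so it never vanishes. Let $W_n(x,y,u)$ be the change in its argument for $0\leq s\leq n$. When $x\neq y$ we write $W_n(x,y)$.

The function $W_n$ is continuous on $\PP$, and it is unchanged by a homotopy of $(f_s)$ with fixed endpoints. Since linear maps preserve antipodal pairs of directions,
\begin{equation}\label{eq:half}
|W_n(z,z,u)-W_n(z,z,u')|\leq\tfrac12 .
\end{equation}

\begin{definition}
The \emph{rotation number} of a periodic point $z\in\D$ of $f$ is
\[
\rot(z)=\lim_{n\to\infty}\frac1nW_n(z,z,u).
\]
By \eqref{eq:half} it is independent of $u$. It is also known as the \emph{torsion} of $z$. For $z\in\partial\D$ it agrees with the translation number of the isotopy on $\partial\D$.
\end{definition}

Let $B_m$ be the braid group on $m\geq2$ strands, generated by the counterclockwise half twists $\sigma_1,\dots,\sigma_{m-1}$. These also generate the monoid $B_m^+$ of \emph{positive} braids. We write $\Delta$ for the half twist on all strands, so that the full twist $\Delta^2$ is central, and $w(\beta)$ for the exponent sum of $\beta$.

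If $X\subset\operatorname{int}\D$ is an $f$-invariant set of $m$ points, the loop $s\mapsto f_s(X)$ defines a braid $\beta\in B_m$ up to conjugacy. We say that the isotopy \emph{realizes} $\beta$. Replacing $f_s$ by $e^{2\pi iks}f_s$, for $k\in\Z$, multiplies $\beta$ by $\Delta^{2k}$ and adds $k$ to $W_1$ and to every rotation number.

The \emph{Garside infimum} of $\beta$ is
\[
\inf(\beta)=\max\{k\in\Z\mid\Delta^{-k}\beta\in B_m^+\}.
\]
The \emph{stable infimum} and \emph{stable supremum} are
\[
\tinf(\beta)=\lim_{n\to\infty}\frac{\inf(\beta^n)}{n},\qquad\tsup(\beta)=-\tinf(\beta^{-1}).
\]
They are conjugacy invariants \cite{ll}.

\begin{remark}[Comparison with earlier work]
Krammer \cite{krammer} showed that $\inf(\beta)$ can be read from the Lawrence--Krammer matrix of $\beta$, and Wiest \cite{wiest} showed that it can be read from the winding of a curve diagram. Both results describe an individual braid rather than the periodic orbits it forces.

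Detecting periodic orbits by traces of braid representations goes back to Matsuoka \cite{matsuoka} and Fried \cite{fried}. Jiang and Zheng \cite{jz} developed this method on compactified configuration spaces, and \S\ref{s:computation} follows their idea in the case of two points. For Hamiltonian maps, braid Floer homology \cite{vgvw} also forces orbits with prescribed index, once the homology of a given relative braid class has been computed. Our contribution is to determine the extreme forced rotation numbers for every braid and to identify them with the Garside invariants.
\end{remark}

\subsection{Main results, organization, and future directions}

Our first result produces the periodic orbits.

\begin{theorem}\label{thm:forcing}
Let $(f_s)$ be an identity isotopy realizing $\beta\in B_m$. Then $f$ has periodic points $z_-,z_+\in\D$, of period at most $m(m-1)$, with
\[
\rot(z_-)=\tfrac12\tinf(\beta),\qquad\rot(z_+)=\tfrac12\tsup(\beta).
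\]
\end{theorem}

The second is the characterization of positivity.

\begin{theorem}\label{thm:positive}
For $\beta\in B_m$ the following are equivalent.
\begin{enumerate}[\em (i)]
\item $\beta$ is conjugate to a positive braid.
\item $\beta$ is realized by an identity isotopy all of whose periodic points have nonnegative rotation number.
\item $\tinf(\beta)\geq0$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is due to Lee and Lee \cite{ll}, and (i)$\Rightarrow$(ii) is the familiar realization of positive braids by second order equations, cf.~\cite{gvv}. We include short proofs of both. The new implication is (ii)$\Rightarrow$(iii).

\begin{remark}[The forced rotation numbers are extremal]
Apply Theorem \ref{thm:positive} to $\Delta^{-2k}\beta^n$, where $n\geq1$ and $k\in\Z$. It shows that $\beta^n$ has a realization with all rotation numbers at least $k$ if and only if $k/n\leq\frac12\tinf(\beta)$. This determines $\tinf(\beta)$ in purely dynamical terms.
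\end{remark}

We now turn to Reeb flows. A contact form $\lambda$ on $S^3$ is \emph{dynamically convex} if every periodic Reeb orbit has Conley--Zehnder index at least $3$ in a global frame of $\ker\lambda$. For degenerate orbits one uses the lower semicontinuous extension of the index. A \emph{Hopf orbit} is an unknotted simple periodic orbit of self-linking number $-1$. Hofer, Wysocki, and Zehnder \cite{hwz} proved that strictly convex energy levels in $\R^4$ are dynamically convex, and that every dynamically convex form has a Hopf orbit. Each Hopf orbit bounds a disk-like global surface of section \cite{hr}, so all other periodic orbits are braided about it.

\begin{theorem}\label{thm:reeb}
Let $\lambda$ be a dynamically convex contact form on $S^3$ and let $b$ be a Hopf orbit. Let $L$ be a nonempty finite link of periodic orbits other than $b$, and let $\beta$ be the braid formed by $L$ about the axis $b$. Then $\Delta^2\beta$ is conjugate to a positive braid. If $\beta$ has at least two strands, then
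\[
\tinf(\beta)>-2.
\]
The constant $-2$ is optimal.
\end{theorem}

\begin{corollary}\label{cor:tb}
Let $K$ be a simple periodic orbit of a dynamically convex Reeb flow on $S^3$. Then the knot type of $K$ is represented by the Legendrian $(-1)$-closure of a positive braid, and its maximal Thurston--Bennequin number is $2g(K)-1$.
\end{corollary}

\begin{remark}[A newly excluded knot]
Consider the cable of the right handed trefoil which winds three times longitudinally and twice meridionally. It is fibered of genus $4$ and has a transverse representative with self-linking number $7$, so it satisfies the conclusions of \cite[Thm.~1.2]{hs}. Its maximal Thurston--Bennequin number is $6$, by Etnyre and Honda \cite{eh}. Hence it is not a periodic orbit of any dynamically convex flow.
\end{remark}

The argument has three parts.

\subsubsection*{Pairs of orbits}
In \S\ref{s:pairs} we show that the linking number of two fixed points is always the rotation number of some fixed point. This reduces Theorem \ref{thm:forcing} to finding a periodic pair, possibly an infinitesimal one, which winds at the correct rate.

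\subsubsection*{Traces}
In \S\ref{s:LK} we show that for some bounded $n$, the lowest power of $t$ in the Lawrence--Krammer trace of $\beta^n$ is $n\tinf(\beta)$. In \S\ref{s:computation} we interpret this trace as a count of invariant pairs, in which $t$ records their winding, and we prove Theorems \ref{thm:forcing} and \ref{thm:positive}.

\subsubsection*{Reeb dynamics}
In \S\ref{s:reeb} we compare the global frame with the frame coming from the pages, and deduce Theorem \ref{thm:reeb} and Corollary \ref{cor:tb}.

\begin{remark}[Future directions]
Abbondandolo, Bramham, Hryniewicz, and Salom\~ao \cite{abhs} ask whether the systolic ratio is bounded among dynamically convex forms on $S^3$. We do not settle this. It would be interesting to know whether the positive braid diagrams provided by Theorem \ref{thm:reeb} can be used to estimate actions.
\end{remark}

\section{From linking numbers to rotation numbers}\label{s:pairs}

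In this section we record the fixed point theory used throughout the paper. We then convert linking numbers into rotation numbers.

\subsection{Fixed point classes}

The following two facts come from the Reidemeister--Wecken theory of fixed point classes; see \cite[Ch.~I]{jiang} and \cite{husseini,fried}.

\begin{theorem}\label{thm:nielsen}
Let $Z$ be a compact connected polyhedron and let $g:Z\to Z$ be continuous.
\begin{enumerate}[\em (i)]
\item Let $(g_s)$ be a homotopy from the identity to $g$. The fixed points $z$ for which the loop $s\mapsto g_s(z)$ is contractible have total index $\chi(Z)$. In particular, such a point exists if $\chi(Z)\neq0$.
\item Let $\widetilde Z\to Z$ be a regular cover with free abelian deck group $G$, and let $\tilde g$ be a lift of $g$ commuting with $G$. Let $\K$ be the fraction field of $\Z[G]$. Then
\[
\sum_i(-1)^i\tr\big(\tilde g_*\mid H_i(\widetilde Z)\otimes_{\Z[G]}\K\big)
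\]
lies in $\Z[G]$. If $\gamma\in G$ has nonzero coefficient in it, then $\tilde g(\tilde z)=\gamma\tilde z$ for some $\tilde z\in\widetilde Z$.
\end{enumerate}
\end{theorem}

\subsection{Unlinked sets}

Matsumoto and Nakayama \cite{mn}, B\'eguin and Boubaker \cite{bb}, and Florio \cite{florio} use the linking of two orbits to produce an orbit with torsion. The orbit they obtain need not be periodic, and we require a periodic one. The proof below uses maximal unlinked sets, an idea from equivariant Brouwer theory \cite{lecalvez,bcl}.

\begin{proposition}\label{prop:pairs}
Let $(f_s)$ be an identity isotopy and let $x\neq y$ be fixed points of $f$. Then $f$ has a fixed point $z\in\D$ with $\rot(z)=W_1(x,y)$.
\end{proposition}

\begin{proof}
The number $W_1(x,y)$ is an integer, so after composing with full rotations we may assume it is zero. Suppose that no fixed point has rotation number zero.

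If $x\in\partial\D$, then $f_s(y)-f_s(x)$ always lies on the inner side of the tangent line to $\partial\D$ at $f_s(x)$. Its winding therefore stays within $\frac12$ of the winding of that line, and so $\rot(x)=0$. The same holds for $y$. Thus both points are interior.

Call a finite set $F$ of interior fixed points \emph{unlinked} if the pure braid $(f_s(z))_{z\in F}$ is trivial. The set $\{x,y\}$ is unlinked, and $W_1$ vanishes on any two distinct points of an unlinked set.

The cardinalities of unlinked sets are bounded. Otherwise there would be pairs of distinct fixed points, arbitrarily close together, on which $W_1=0$. A subsequence would converge in $\PP$ to a point $(z,z,u)$ with
\[
f(z)=z,\qquad Df(z)u=u,\qquad W_1(z,z,u)=0.
\]
This would give $\rot(z)=0$.

Choose an unlinked set $F$ of maximal cardinality, so that $|F|\geq2$. Evaluation at $F$ is a fibration from the diffeomorphism group to the ordered configuration space. Hence we may deform $(f_s)$, with fixed endpoints, until every $f_s$ fixes $F$ pointwise. This changes neither the rotation numbers nor which sets are unlinked.

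Let $Z$ be the compact surface obtained from $\D$ by replacing each point of $F$ with its circle of directions. The isotopy lifts to $Z$, and $\chi(Z)=1-|F|\neq0$. By Theorem \ref{thm:nielsen}(i), some fixed point $p\in Z$ has a contractible trajectory.

Suppose $p\in\partial Z$. Its trajectory lies in a boundary circle, and each boundary circle is $\pi_1$-injective, so the trajectory has degree zero. If the circle is $\partial\D$, then $\rot(p)=0$. If the circle lies over $z\in F$, then $p$ is an invariant direction at $z$ with $W_1(z,z,p)=0$, so $\rot(z)=0$. Both cases are excluded.

Therefore $p$ is an interior fixed point whose trajectory is contractible in $\operatorname{int}\D\setminus F$. Then $F\cup\{p\}$ is unlinked, contradicting maximality.
\end{proof}

\section{Generalities regarding the Lawrence--Krammer representation}\label{s:LK}

In this section we describe the homological representation in a form suited to isotopies which move the boundary. We then extract $\tinf$ from its traces. Fix an identity isotopy $(f_s)$ and an invariant set $X\subset\operatorname{int}\D$ with braid $\beta\in B_m$, and set $d=\binom m2$.

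\subsection{The cover of the configuration space}\label{ss:cover}

Let $C$ be the space of unordered pairs of distinct points of $\D\setminus X$. It carries two nowhere vanishing functions,
\[
a_1(\{x,y\})=\prod_{p\in X}(x-p)(y-p),\qquad a_2(\{x,y\})=(x-y)^2.
\]
Let $\widetilde C$ be the space of triples $(c,\theta_1,\theta_2)$, where $c\in C$ and $\theta_j\in\R$ is a choice of argument for $a_j(c)$. This is a connected regular cover of $C$. Its deck group $G\cong\Z^2$ has generators $q$ and $t$, which add $1$ to $\theta_1$ and $\theta_2$ respectively. Put $\K=\Q(q,t)$.

The isotopy determines a lift $\tilde f$ to $\widetilde C$ of the map induced by $f$ on $C$. It is obtained by continuing $\theta_1$ and $\theta_2$ along the paths
\[
s\mapsto\prod_{p\in X}\big(f_s(x)-f_s(p)\big)\big(f_s(y)-f_s(p)\big),\qquad s\mapsto\big(f_s(x)-f_s(y)\big)^2.
\]
The lift commutes with $G$. For $\tilde c$ lying over $\{x,y\}$ it satisfies
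\begin{equation}\label{eq:theta}
\theta_2(\tilde f^{\,n}\tilde c)-\theta_2(\tilde c)=2W_n(x,y).
\end{equation}

Evaluation at $X$ is a fibration. So $(f_s)$ can be deformed, through identity isotopies whose time one maps preserve $X$, to an isotopy which fixes $\partial\D$ pointwise and has the same braid. For such an isotopy, $\tilde f$ is the lift fixing the fiber over a pair of boundary points, which is the usual normalization. The action of $\tilde f$ on homology is therefore the usual action of $\beta$.

\begin{theorem}[Bigelow \cite{bigelow}, Paoluzzi--Paris \cite{pp}]\label{thm:bigelow}
The space $C$ is homotopy equivalent to a finite $2$-complex. The vector space $H_2(\widetilde C)\otimes\K$ has dimension $d$. After the substitution $t\mapsto-t$, the action of $B_m$ on it is isomorphic to Krammer's representation
\[
\varrho:B_m\to GL_d(\Z[q^{\pm1},t^{\pm1}]).
\]
\end{theorem}

We have $H_0(\widetilde C)\otimes\K=0$ and $\chi(C)=\frac12(1-m)(-m)=d$. Consequently
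\begin{equation}\label{eq:vanish}
H_i(\widetilde C)\otimes\K=0\quad\text{for }i\neq2.
\end{equation}

For an element of $\K$ let $\nu$ denote its order of vanishing at $t=0$. For a matrix let $\nu$ denote the least order of an entry.

\begin{theorem}[{Krammer \cite[Lem.~3.2, Thm.~6.1]{krammer}}]\label{thm:krammer}
The matrix $t^{-1}\varrho(\Delta)$ lies in $GL_d(\Z[q^{\pm1}])$. If $\alpha\in B_m^+\setminus\Delta B_m^+$, then $\nu(\varrho(\alpha))=0$. Hence $\nu(\varrho(\alpha))=\inf(\alpha)$ for every $\alpha\in B_m$.
\end{theorem}

\begin{remark}[Conventions]
One counterclockwise rigid rotation lifts to the deck transformation $q^{2m}t^2$. This agrees with Krammer's formula $\varrho(\Delta^2)=q^{2m}t^2$, and fixes the direction of $t$. The substitution $t\mapsto-t$ does not affect $\nu$. The order in which braids are composed is also immaterial, since reversing words preserves $\inf$.
\end{remark}

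\subsection{Orders of traces}

\begin{lemma}\label{lem:trace}
Let $\tau=\tinf(\beta)$.
\begin{enumerate}[\em (i)]
\item The sequence $\inf(\beta^n)-n\tau$, for $n\geq0$, is bounded.
\item For some $n$ with $1\leq n\leq d$ we have $\nu(\tr\varrho(\beta^n))=n\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over the field of Puiseux series in $t$ with coefficients in an algebraic closure of $\Q(q)$. This field is algebraically closed, and $\nu$ extends to it. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $\varrho(\beta)$, all of which are nonzero, and put $\tau'=\min_i\nu(\mu_i)$.

Let $J$ be the Jordan form of $\varrho(\beta)$. The nonzero entries of $J^n$ have the form $\binom nj\mu_i^{n-j}$ with $j<d$, and every $\mu_i^n$ occurs. Thus $\nu(J^n)-n\tau'$ is bounded. Conjugation by a fixed matrix changes $\nu$ by a bounded amount. Theorem \ref{thm:krammer} now shows that $\inf(\beta^n)-n\tau'$ is bounded. So $\tau'=\tau$, which proves (i).

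Order the eigenvalues so that those of order $\tau$ are $\mu_1,\dots,\mu_r$, and let $c_1,\dots,c_r\neq0$ be their leading coefficients. Then
\[
\tr\varrho(\beta^n)=(c_1^n+\dots+c_r^n)\,t^{n\tau}+\text{terms of higher order}.
\]
If these power sums vanished for all $1\leq n\leq r$, Newton's identities in characteristic zero would give $c_1\cdots c_r=0$. This proves (ii).
\end{proof}

\section{Computation of the forced rotation numbers}\label{s:computation}

In this section we prove Theorems \ref{thm:forcing} and \ref{thm:positive}. Theorem \ref{thm:nielsen} requires a compact space, so we first compactify $C$. We then identify the winding carried by the fixed points, including those at infinity.

\subsection{A compact model}

Choose $r_0>0$ so that the closed disks of radius $r_0$ about the points of $X$ are disjoint and lie in $\operatorname{int}\D$. Choose a smooth function $\varphi:[0,\infty)\to[0,\infty)$, supported in $[0,r_0)$, with $\varphi(0)>0$ and $|\varphi'|\leq\frac12$. Define
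\[
h(z)=z+\sum_{p\in X}\varphi(|z-p|)\frac{z-p}{|z-p|},\qquad z\in\D\setminus X.
\]
Let $S$ be $\D$ with the open disks of radius $\varphi(0)$ about the points of $X$ removed. The map $h$ identifies $S$ with the surface obtained from $\D$ by replacing each point of $X$ with its circle of directions. Thus $h^{-1}$ extends to a continuous map $\pi:S\to\D$, and $hfh^{-1}$ extends to a diffeomorphism $g$ of $S$ with $\pi g=f\pi$.

The derivative of $h$ is symmetric. At distance $r<r_0$ from a point of $X$ its eigenvalues are $1+\varphi'(r)$ and $1+\varphi(r)/r$, and elsewhere it is the identity. Integrating along a segment which avoids $X$ gives
\begin{equation}\label{eq:monotone}
\langle h(y)-h(x),\,y-x\rangle\geq\tfrac12|y-x|^2.
\end{equation}
By continuity this holds for all $x,y\in\D\setminus X$.

Let $M$ be the closure of
\[
\Big\{\Big(x,y,\frac{y-x}{|y-x|}\Big)\ \Big|\ x,y\in S,\ x\neq y\Big\}\subset S\times S\times S^1,
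\]
divided by the free involution $(x,y,u)\mapsto(y,x,-u)$. It is a compact semialgebraic set, hence a polyhedron. The map $h$ embeds $C$ in $M$ as a dense open subset. Any smooth embedding $S\to S$ induces a continuous map $M\to M$, acting over the diagonal by its derivative. In particular $g$ induces a map of $M$ which extends the action of $f$ on $C$.

\begin{lemma}\label{lem:model}
The inclusion $C\subset M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $C^\circ\subset C$ and $M^\circ\subset M$ be the subsets on which both points lie in $\operatorname{int}S$. Pushing in a collar gives a smooth family of embeddings $e_s:S\to S$, with $e_0=\operatorname{id}$ and $e_s(S)\subset\operatorname{int}S$ for $s>0$. This family shows that $C^\circ\subset C$ and $M^\circ\subset M$ are homotopy equivalences. Finally, $M^\circ$ is a manifold with boundary whose interior is $C^\circ$.
\end{proof}

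It follows that $\widetilde C$ is a dense open subset of a $G$-cover $\widetilde M$ of $M$ with the same homology. The map $\tilde f$ extends to a lift on $\widetilde M$ commuting with $G$, which we again denote by $\tilde f$.

\begin{lemma}\label{lem:weight}
Suppose that $\tilde f^{\,n}\tilde c=q^lt^k\tilde c$ for some $\tilde c\in\widetilde M$ and $n\geq1$. Then $f^{2n}$ has a fixed point $z$ whose rotation number, as a periodic point of $f$, is $k/2n$.
\end{lemma}

\begin{proof}
The function $u^2:M\to S^1$ is continuous. By \eqref{eq:monotone}, its pullback to $\widetilde C$ has a continuous argument $\vartheta$ with $|\vartheta-\theta_2|<\frac12$. By Lemma \ref{lem:model}, $\vartheta$ extends to a continuous argument on $\widetilde M$. The identities $\vartheta\circ q=\vartheta$ and $\vartheta\circ t=\vartheta+1$ hold on $\widetilde C$, and hence on $\widetilde M$. Therefore
\[
\vartheta(\tilde f^{\,nN}\tilde c)-\vartheta(\tilde c)=kN\qquad\text{for all }N\geq1.
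\]

Choose points $\tilde c_i\in\widetilde C$ converging to $\tilde c$, lying over pairs $\{x_i,y_i\}\subset\D\setminus X$. After passing to a subsequence, the ordered pairs $(x_i,y_i)$ converge to a point $(x,y,u)$ of $\PP$. Applying \eqref{eq:theta} to $\tilde c_i$ and taking the limit gives
\begin{equation}\label{eq:rate}
|kN-2W_{nN}(x,y,u)|\leq1\qquad\text{for all }N\geq1.
\end{equation}
The set $\{x,y\}$ is the image under $\pi$ of the pair underlying $\tilde c$, so it is invariant under $f^n$.

If $x=y$, then $f^n(x)=x$, and \eqref{eq:rate} gives $\rot(x)=k/2n$.

If $x\neq y$, then $f^{2n}$ fixes both points. Thus $W_{2nN}(x,y)=NW_{2n}(x,y)$, and \eqref{eq:rate} gives $W_{2n}(x,y)=k$. Apply Proposition \ref{prop:pairs} to the isotopy $(f_s)_{0\leq s\leq2n}$, smoothly reparametrized. It provides a fixed point of $f^{2n}$ with rotation number $k$ for that isotopy, and hence with rotation number $k/2n$ for $f$.
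\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
Take $n\leq d$ as in Lemma \ref{lem:trace}(ii). By Theorem \ref{thm:bigelow}, \eqref{eq:vanish}, and Lemma \ref{lem:model}, the alternating trace of $\tilde f^{\,n}$ on $H_*(\widetilde M)\otimes\K$ equals $\tr\varrho(\beta^n)$, up to $t\mapsto-t$. It therefore contains a monomial $q^lt^k$ with $k=n\tinf(\beta)$.

Theorem \ref{thm:nielsen}(ii) gives $\tilde c\in\widetilde M$ with $\tilde f^{\,n}\tilde c=q^lt^k\tilde c$. Lemma \ref{lem:weight} then gives a periodic point $z_-$, of period at most $2d=m(m-1)$, with $\rot(z_-)=\frac12\tinf(\beta)$.

The isotopy $f_{1-s}\circ f^{-1}$ realizes $\beta^{-1}$. It has the same periodic points, with opposite rotation numbers. Applying what we just proved to it yields $z_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The implication (ii)$\Rightarrow$(iii) follows from Theorem \ref{thm:forcing}.

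\medskip\noindent
(iii)$\Rightarrow$(i). Write $\alpha\preceq\alpha'$ if $\alpha^{-1}\alpha'\in B_m^+$. This is a left invariant partial order on $B_m$, in which any two elements have a greatest lower bound $\alpha\wedge\alpha'$; see \cite{garside} and \cite[Ch.~9]{epstein}.

By Lemma \ref{lem:trace}(i), there is an integer $j$ with $\Delta^{j}\preceq\beta^n$ for all $n\geq0$. The sequence
\[
\gamma_N=1\wedge\beta\wedge\dots\wedge\beta^N
\]
is nonincreasing and is bounded below by $\Delta^j$. Each strict decrease lowers the exponent sum, so $\gamma_{N+1}=\gamma_N$ for some $N$. Then
\[
\gamma_N=\gamma_{N+1}=1\wedge\beta\gamma_N\preceq\beta\gamma_N,
\]
which says that $\gamma_N^{-1}\beta\gamma_N$ is positive.

\medskip\noindent
(i)$\Rightarrow$(ii). Draw a positive word as the graphs of smooth functions $x_1,\dots,x_m:[0,1]\to\R$. Take them constant near the endpoints, with the same set of values at $0$ and at $1$, and with one transverse double crossing for each letter. Put $y_j=-\dot x_j$. The points $z_j=x_j+iy_j$ are distinct at all times. At each crossing the strand moving to the right passes below the other, so the $z_j$ trace out the given positive braid.

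Choose a smooth function $g_0(s,x,y)$ which equals $\dot y_j(s)$ at $(s,z_j(s))$ and equals $x$ outside a compact set. The flow of
\[
\dot x=-y,\qquad\dot y=g_0(s,x,y)
\]
preserves a large disk. After rescaling, it is an identity isotopy realizing the braid.

Any solution $(\xi,\eta)$ of the linearized equation satisfies $\dot\xi=-\eta$. When $\xi=0$, a nonzero solution therefore has $\xi\dot\eta-\eta\dot\xi=\eta^2>0$. So it crosses the vertical axis only counterclockwise. Hence $W_n(z,z,u)\geq-\frac12$ for all $n$, and every rotation number is nonnegative.
\end{proof}

\section{Braids of Reeb orbits}\label{s:reeb}

In this section we prove Theorem \ref{thm:reeb} and Corollary \ref{cor:tb}. Orient $S^3$ by $\lambda\wedge d\lambda$, and let $R$ be the Reeb vector field. For a periodic orbit $\gamma$, let $\rho(\gamma)$ be the mean rotation per period of the linearized flow on $\ker\lambda$, measured in a global frame. The Conley--Zehnder index of $\gamma$ is at least $3$ if and only if $\rho(\gamma)>1$; see \cite{hwz,abhs}.

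\subsection{From open books to identity isotopies}

We use the following result.

\begin{theorem}[{Hryniewicz--Salom\~ao \cite[Thms.~1.2, 1.3]{hs}}]\label{thm:hs}
Let $\lambda$ be dynamically convex. Every simple periodic orbit $K$ satisfies $\slk(K)=2g(K)-1$. Moreover, $K$ binds an open book whose pages are positive $\partial$-strong global surfaces of section.
\end{theorem}

Here \emph{positive} means that the boundary orientation of a page agrees with the direction of the flow. The condition \emph{$\partial$-strong} means that the page remains a global section, up to the boundary, after $K$ is replaced by its torus of normal directions.

Apply this to a Hopf orbit $b$, whose pages are disks. Replacing $b$ by its torus of normal directions produces a solid torus
\[
V\cong\R/\Z\times\D.
\]
We choose this identification so that the lifted flow is positively transverse to the disks $\{s\}\times\D$, oriented by $d\lambda$, and so that $\R/\Z\times\{1\}$ is a meridian of $b$. Flowing from the disk $s=0$ to the subsequent disks defines an identity isotopy $(f_s)$. A link $L$ of periodic orbits other than $b$ corresponds to a finite invariant set $X\subset\operatorname{int}\D$. It is the closure, with axis $b$, of the braid $\beta$ of $X$.

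\begin{lemma}\label{lem:frames}
\begin{enumerate}[\em (i)]
\item If $z\in\operatorname{int}\D$ has period $p$ and $\gamma$ is the corresponding Reeb orbit, then $\rho(\gamma)=p\,(\rot(z)+1)$.
\item Every periodic point on $\partial\D$ has positive rotation number.
\item If $L$ is a knot and $\beta$ has $m$ strands, then $\slk(L)=w(\beta)-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from $b$, both $\ker\lambda$ and the tangent planes of the disks are identified with $TS^3/\R R$. The constant vector $1\in\C$ thus gives a nowhere vanishing section $e$ of $\ker\lambda$ over $S^3\setminus b$. Its winding relative to the global frame defines a class in $H^1(S^3\setminus b;\Z)$, which is a multiple of the linking number with $b$.

To find the multiple, consider the meridian $\R/\Z\times\{1\}$. Along it, $e$ is transverse to $\partial V$ and points outward. Modulo $R$, its image in $TS^3$ is a negative multiple of the normal direction represented by that point of $\partial V$. This direction makes one positive turn along a meridian, so the multiple is $1$.

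Thus $e$ turns $p$ times relative to the global frame along an orbit of period $p$, which proves (i). The pushoff of $L$ along $e$ links $L$ exactly $w(\beta)$ times, and the global frame turns $-m$ times relative to $e$. This proves (iii).

For (ii), compare two circle valued maps on $\partial V$: the angular coordinate of $\partial\D$, and the projection to $b$. Both have degree $0$ on the meridian and degree $1$ on the boundary of a page, so they are homotopic. The flow on $\partial V$ covers the Reeb flow on $b$, and so it has positive mean angular speed.
\end{proof}

\subsection{Positivity and Legendrian representatives}

\begin{proof}[Proof of Theorem \ref{thm:reeb}, except for optimality]
There is nothing to prove for one strand. Otherwise, Lemma \ref{lem:frames} and dynamical convexity give $\rot(z)>-1$ for every periodic point $z\in\D$. By Theorem \ref{thm:forcing},
\[
\tinf(\beta)=2\rot(z_-)>-2.
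\]
Hence $\tinf(\Delta^2\beta)>0$, and Theorem \ref{thm:positive} shows that $\Delta^2\beta$ is conjugate to a positive braid.
\end{proof}

The diagram of a positive braid $P\in B_m^+$ is the front of a Legendrian link in $J^1S^1$. Its \emph{$(-1)$-closure} is the Legendrian satellite with this pattern of the unknot with $\tb=-1$; see \cite{cn}. Since the contact framing of that unknot is $-1$, the satellite has the link type of the closure of $\Delta^{-2}P$. Its Thurston--Bennequin number is $w(P)-m^2$, by the satellite formula \cite{nt}.

\begin{proof}[Proof of Corollary \ref{cor:tb}]
The unknot is the $(-1)$-closure of the braid with one strand, so assume that $K$ is knotted. Choose a Hopf orbit $b$, and let $\beta\in B_m$ be the braid of $K$. Let $P$ be a positive conjugate of $\Delta^2\beta$. Its $(-1)$-closure has the knot type of $K$. By Lemma \ref{lem:frames}(iii) and Theorem \ref{thm:hs}, it has
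\[
\tb=w(\beta)+m(m-1)-m^2=\slk(K)=2g(K)-1.
\]
This value is maximal by Bennequin's inequality.
\end{proof}

\subsection{The full twist is needed}

We finish the proof of Theorem \ref{thm:reeb} by twisting an ellipsoid negatively about a torus knotted fiber. Modifications of this kind were used in \cite{abhs}.

\begin{proposition}\label{prop:sharp}
For each $n\geq2$ there are $\lambda$, $b$, and $L$ as in Theorem \ref{thm:reeb} with
\[
\tinf(\beta)\leq-2+\frac4n.
\]
\end{proposition}

\begin{proof}
Start with the standard contact form $\lambda_0$ on the ellipsoid
\[
\frac{\pi|z_1|^2}{n}+\frac{\pi|z_2|^2}{n+1}=1.
\]
Take $b=\{z_2=0\}$, with pages the level sets of $\arg z_2$. The associated isotopy is the rigid rotation through $(n+1)/n$ turns. The two exceptional orbits have $\rho=1+\frac n{n+1}$ and $\rho=1+\frac{n+1}n$. Every other simple orbit has action $T=n(n+1)$, meets each page $n$ times, and has $\rho=2n+1$.

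A regular orbit has a neighborhood $\R/\Z\times\{a<\varepsilon\}$ in which
\[
\lambda_0=T\,d\tau+a\,d\phi.
\]
Here $\tau\in\R/\Z$, and $(a,\phi)$ are polar coordinates on a disk, with $a$ the enclosed area and $\phi\in\R/\Z$. Choose a smooth function $H(a)$ which vanishes near $\varepsilon$, satisfies $0\leq H'\leq2n-1$, and has $H'=2n-1$ near $0$. In this neighborhood replace $\lambda_0$ by
\[
\lambda=(T+H(a))\,d\tau+a\,d\phi.
\]
For small $\varepsilon$ we have $T+H-aH'>0$. So $\lambda$ is a contact form, joined to $\lambda_0$ through contact forms, and its Reeb vector field is a positive multiple of $\partial_\tau-H'(a)\partial_\phi$. As $\varepsilon\to0$ this vector field converges uniformly to $\partial_\tau$. Hence for small $\varepsilon$ the old pages remain global surfaces of section.

The orbits outside the neighborhood are unchanged. Inside it, the linearized flow preserves the direction $\partial_\phi$ off the core, and it is a rigid rotation on the core. A periodic orbit at level $a$ which winds $j$ times in the $\tau$ direction therefore has
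\[
\rho=j\,(2n+1-H'(a))\geq2.
\]
Thus $\lambda$ is dynamically convex.

Let $x\in\D$ lie on the core orbit. That orbit has $\rho=2$, so Lemma \ref{lem:frames}(i) gives $n\rot(x)=2-n$. Since $H'$ is a constant integer near $0$, the map $f^n$ is the identity near $x$. By continuity of $W_n$ on $\PP$, we get $W_n(x,y)=2-n$ for all $y\neq x$ close to $x$. Let $L$ consist of the orbits through $x$ and one such $y$.

In a braid $\Delta^kP$ with $P$ positive, any two strands make at least $k$ half turns about one another. Applying this to the strands of $x$ and $y$ in $\beta^{nN}$ gives
\[
\inf(\beta^{nN})\leq2N(2-n).
\]
Dividing by $nN$ and letting $N\to\infty$ proves the proposition.
\end{proof}

In particular, for $n\geq5$ no conjugate of this braid lies in $\Delta^{-1}B_m^+$. So a half twist cannot replace the full twist in Theorem \ref{thm:reeb}.

\end{document}
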